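# Q-systems, C\*-algebra objects and separable algebras in arbitrary C\*-tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Penneys proved that, in a rigid C\*-tensor category with simple unit, irreducible Q-systems are equivalent to compact connected W\*-algebra objects. We prove that Q-systems are equivalent to compact C\*-algebra objects in every C\*-tensor category. We assume neither connectedness, rigidity nor semisimplicity, and we make no assumption on the unit. In the same generality, we show that an algebra admits such a structure if and only if it is separable. This settles the non-semisimple case left open by Giorgetti, Yuan and Zhao. The unitarization is canonical and satisfies a universal polynomial bound. As an application, we characterize finite-index extensions of type II₁ von Neumann algebras in purely ring-theoretic terms.

## 1. Introduction

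### 1.1 Definitions

A *C\*-tensor category* is a C\*-category $\mathcal C$ with a bilinear monoidal structure such that $(f\otimes g)^*=f^*\otimes g^*$ and the associators and unitors are unitary. We suppress the associators and unitors. **Nothing else is assumed.** Examples include all C\*-correspondences over a C\*-algebra, all bimodules over a von Neumann algebra, all unitary representations of a locally compact group, and Hermitian vector bundles over a compact space.

A *multiplication* on an object $A$ is an associative morphism $m:A\otimes A\to A$. An *algebra* also has a unit $\iota:\mathbf 1\to A$, and algebra morphisms are unital. An algebra is *connected* if $\dim\mathcal C(\mathbf 1,A)=1$. A multiplication is *separable* if there is $\Delta:A\to A\otimes A$ with
$$m\Delta=1,\qquad \Delta m=(m\otimes1)(1\otimes\Delta)=(1\otimes m)(\Delta\otimes1).\tag{1}$$
For invertible $s\in\operatorname{End}(A)$, put $m^s=s\,m(s^{-1}\otimes s^{-1})$. Then $s$ is an isomorphism from $A$ to $A^s=(A,m^s,s\iota)$.

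A *Q-system* is an algebra satisfying (1) with $\Delta=m^*$. It is self-dual, with coevaluation $r_A=m^*\iota$. An algebra morphism $\theta:A\to B$ of Q-systems is *involutive* if
$$(1_A\otimes\theta)r_A=(\theta^*\otimes1_B)r_B.\tag{2}$$

For an algebra $A$, let $\mathcal M_A$ be the left $\mathcal C$-module category of free right modules $X\otimes A$, $X\in\mathcal C$. Every morphism $X\otimes A\to Y\otimes A$ in $\mathcal M_A$ has the form
$$\hat f=(1_Y\otimes m)(f\otimes1_A)\tag{3}$$
for a unique $f:X\to Y\otimes A$. An algebra morphism $\theta:A\to B$ induces a module functor $\theta_\#:\mathcal M_A\to\mathcal M_B$, given by $\hat f\mapsto\widehat{(1\otimes\theta)f}$.

A *compact C\*-algebra object* is an algebra $A\in\mathcal C$ together with a C\*-category structure on $\mathcal M_A$ whose involution $\dagger$ satisfies $(f\otimes x)^\dagger=f^*\otimes x^\dagger$ for $f$ in $\mathcal C$ and $x$ in $\mathcal M_A$. A *∗-homomorphism* is an algebra morphism $\theta$ such that $\theta_\#$ preserves $\dagger$. Every Q-system is a compact C\*-algebra object with $\dagger=*$, because $\hat f^{\,*}=(f^*\otimes1)(1\otimes m^*)$ is a right module map by (1).

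When $\mathcal C$ is rigid with simple unit, these are the notions of Jones and Penneys:

- By [JP1, Thm. 3.20], their ∗-algebra objects and ∗-morphisms correspond to compatible involutions on $\mathcal M_A$ and dagger functors. The C\* and W\* conditions agree because the morphism spaces are finite-dimensional.
- Equation (2) is the involutivity condition of [Vi] and [JP2, §2.3] with one string bent.
- A connected Q-system is put in the normalization of [JP2] by a positive scalar $s$, which satisfies (2).

### 1.2 Previous results

**From C\*-algebra objects to Q-systems.** Jones and Penneys [JP2, Thm. A] proved that connected Q-systems and compact connected W\*-algebra objects form equivalent categories when $\mathcal C$ is rigid with simple unit. For such $\mathcal C$, Neshveyev and Yamashita [NY, Thm. A.1] proved a module-category version. Verdon [Ve, Thm. 3.21] proved a 2-categorical version that includes non-connected algebras.

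Giorgetti, Yuan and Zhao [GYZ, Prop. 4.12] obtained Q-systems from module C\*-categories over *multitensor* C\*-categories, meaning rigid ones with $\dim\operatorname{End}(\mathbf 1)<\infty$; see also [CFHPS]. Sherman [Sh] recently proved an Ostrik theorem for possibly non-compact C\*-algebra objects, again for rigid $\mathcal C$ with simple unit. In all these results $\mathcal C$ is semisimple.

**From algebras to Q-systems.** Carpi, Gaudio, Giorgetti and Hillier [CGGH, Thm. 3.2] proved that, when the unit is simple, every connected Frobenius algebra is isomorphic to a Q-system. The strongest result I know of is [GYZ, Thm. 4.13]: an algebra in a multitensor C\*-category is isomorphic to a Q-system if and only if it is separable. The introduction of [GYZ] leaves the non-semisimple case open, remarking that it "should require a different idea", possibly internal to the C\*-algebra $\operatorname{End}(A)$.

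### 1.3 New results

Let $\mathcal C$ be an arbitrary C\*-tensor category.

**Theorem A.** *The assignment $A\mapsto(A,*)$ is an equivalence of categories*
$$\{\text{Q-systems, involutive morphisms}\}\simeq\{\text{compact }C^*\text{-algebra objects, }*\text{-homomorphisms}\}.$$

For a multiplication $m$, define the *convolution* on $\operatorname{End}(A)$ by
$$x\star y=m(x\otimes y)m^*.$$

**Theorem B.** *Let $m$ be a separable multiplication on $A$, not necessarily unital, and let $\Delta$ satisfy (1). There is a unique positive invertible $h\in\operatorname{End}(A)$ such that*
$$h\star h=h,\qquad 1_A\star h=h\star1_A.$$
*For $s=h^{-1/2}$, the pair $(m^s,(m^s)^*)$ satisfies (1), and*
$$\|s\|\,\|s^{-1}\|\le(\|m\|\,\|\Delta\|)^{41}.$$
*Consequently, the following are equivalent for an algebra $A$ in $\mathcal C$:*

1. *$A$ is separable;*
2. *$A$ is isomorphic to a Q-system;*
3. *$A$ admits the structure of a compact C\*-algebra object.*

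Dualizability of $A$ is thus a conclusion of both theorems. Theorem B also covers the non-unital condensation algebras of [GJF].

To my knowledge, the bound is new even for fusion categories. I have not optimized the exponent. Conversely, if $A^s$ is a Q-system, transporting $(m^s)^*$ back gives a $\Delta$ with $\|m\|\|\Delta\|\le(\|s\|\|s^{-1}\|)^3$. So the optimal values of these two quantities are polynomially equivalent.

Section 6 gives four consequences:

- Every algebra morphism of Q-systems is inner conjugate to an involutive one.
- The space of unitarizations of a separable algebra is contractible.
- For C\*-2-categories, Q-system completion agrees with completion by separable algebras.
- A separable, finitely generated projective extension of a type II₁ von Neumann algebra is automatically a C\*-algebra extension of finite index.

**Method.** Both proofs construct a positive invertible convolution idempotent. The Perron–Frobenius approach to unitarization comes from [CGGH], where $\operatorname{End}(A)$ is finite-dimensional and $A$ is connected. For Theorem A we use Doeblin's contraction argument for Markov chains. For Theorem B we use a version of Birkhoff's contraction argument [Bi] in which the scalars are replaced by the centre of $A$. The main difficulty is that this centre may be infinite-dimensional and need not be closed under adjoints.

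## 2. Preliminaries

We assume $A\ne0$. Write $D=\operatorname{End}(A)$, with positive cone $D_+$ and set of positive invertible elements $D_{++}$.

Convolution is bilinear and associative. It maps $D_+\times D_+$ into $D_+$, so it is monotone in each variable on $D_+$. The identity $1\in D$ is in general not a unit for $\star$. The map $x\mapsto sxs^*$ carries the convolution of $m$ to that of $m^s$. Hence, for $h\in D_{++}$ and $s=h^{-1/2}$,
$$m^s(m^s)^*=1\iff h\star h=h.\tag{4}$$
We often use that ∗-functors between C\*-categories are contractive, and that
$$bv=1\ \Longrightarrow\ bb^*\ge\|v\|^{-2}.\tag{5}$$

For unital $\lambda=m$, the next lemma goes back to Longo and Roberts [LR, §6].

**Lemma 2.1.** *Let $m$ be a multiplication with $mm^*=1$. Let $\lambda:A\otimes W\to W$ satisfy $\lambda(1\otimes\lambda)=\lambda(m\otimes1)$ and $\lambda\lambda^*=1$. Suppose either that $m$ has a unit, or that $\lambda=m$ and $m$ is separable. Then*
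$$(1\otimes\lambda)(m^*\otimes1)=\lambda^*\lambda=(m\otimes1)(1\otimes\lambda^*).$$

*Proof.* Put $Y=Y_\lambda=(1\otimes\lambda)(m^*\otimes1)$. Associativity gives
$$Y^2=\big(1\otimes\lambda(1\otimes\lambda)\big)\big((m^*\otimes1)m^*\otimes1\big)=(1\otimes\lambda)(1\otimes mm^*\otimes1)(m^*\otimes1)=Y.$$
A contractive idempotent is self-adjoint, so $Y=Y^*=(m\otimes1)(1\otimes\lambda^*)$. The same holds for $Y_m$. Using both expressions, we get
$$Y(1\otimes\lambda)=(1\otimes\lambda)(Y_m\otimes1)=(m\otimes\lambda)(1\otimes m^*\otimes1)=(m\otimes1)(1\otimes Y)=Y(m\otimes1).$$
In the unital case, precomposing with $\iota\otimes1\otimes1$ gives $Y=Y(\iota\otimes1)\lambda$. In the separable case, precomposing with $\Delta\otimes1$ gives $Y=Y\Delta m$. In both cases $Y$ factors through $\lambda$, so $Y=Y\lambda^*\lambda$. Finally, $Y\lambda^*=(1\otimes\lambda\lambda^*)\lambda^*=\lambda^*$. ∎

## 3. Proof of Theorem A

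**Step 1: morphisms.** Let $\theta:A\to B$ be an algebra morphism of Q-systems. By (3), $\theta_\#$ preserves adjoints if and only if $\theta_\#(m_A^*)=\theta_\#(m_A)^*$. Since $m_A=\widehat{1_A}$ and $m_A^*=\widehat{r_A}$, this condition reads
$$(1_A\otimes\hat\theta)(r_A\otimes1_B)=\hat\theta^{\,*},\qquad\text{where }\hat\theta=m_B(\theta\otimes1_B).\tag{6}$$
Both sides are right $B$-module maps, so they are determined by their composites with $\iota_B$. These composites are the two sides of (2). Thus the functor is well defined and fully faithful.

It remains to prove essential surjectivity. Let $(A,\dagger)$ be a compact C\*-algebra object. Write $\|\cdot\|_\dagger$ for the C\*-norm of $\mathcal M_A$, and keep $\|\cdot\|$ for the norm of $\mathcal C$.

**Step 2: a bounded convex semigroup.** Let
$$S=\{l\in D_+: m(l\otimes1)m^\dagger=1\}.$$
This set is closed and convex. For $f:X\to A$ we have $\hat f\hat f^\dagger=m(ff^*\otimes1)m^\dagger$. So $ff^*\in S$ exactly when $\hat f$ is a $\dagger$-coisometry. Since
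$$\widehat{m(f\otimes g)}=\hat f(1\otimes\hat g),$$
the set $S$ is closed under $\star$.

The map $f\mapsto\hat f$ is a linear bijection from $D$ onto the Banach space $\mathcal M_A(A\otimes A,A)$, and $\|\hat f\|_\dagger\le\|m\|_\dagger\|f\|$. By the open mapping theorem, $\|f\|\le C\|\hat f\|_\dagger$ for some $C$. Hence $\|l\|\le C^2$ for all $l\in S$.

The morphism $m$ has the right inverse $\iota\otimes1$ in $\mathcal M_A$, so $mm^\dagger$ is invertible. Form $a=(mm^\dagger)^{-1/2}$ in the C\*-algebra $\mathcal M_A(A,A)$, and regard it as an element of $D$. Then $\hat a=m(a\otimes1)=am$ is a $\dagger$-coisometry. Therefore $k=aa^*$ lies in $S\cap D_{++}$.

**Step 3: an invariant element.** Let $l\in S$ and $f=l^{1/2}$. The right inverse $\hat f^\dagger=(f\otimes1)m^\dagger$ of $\hat f$ has norm at most $C\|m^\dagger\|$ in $\mathcal C$. By (5),
$$l\star k=\hat f(1\otimes k)\hat f^{\,*}\ge\|k^{-1}\|^{-1}(C\|m^\dagger\|)^{-2}.$$
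So there is $c\in(0,1)$ such that $l\star k\ge ck$ for all $l\in S$. We can therefore write
$$l\star k=ck+(1-c)l',\qquad l'\in S.$$

Let $\Phi(x)=x\star k$. For $l_1,l_2\in S$ we have $\Phi(l_1-l_2)=(1-c)(l_1'-l_2')$. Iterating gives
$$\operatorname{diam}\Phi^n(S)\le(1-c)^n\operatorname{diam}S.$$
The sets $\Phi^n(S)$ decrease. Hence $\Phi^n(l)$ converges to an element $h\in S$ that does not depend on $l\in S$. We have $h\ge ck$, and
$$l\star h=\lim_n l\star\Phi^n(k)=\lim_n\Phi^{n+1}(l)=h\qquad(l\in S).\tag{7}$$
In particular $h\star h=h$.

**Step 4: the involutions agree.** Put $s=h^{-1/2}$. By (4) and Lemma 2.1, $A^s$ is a Q-system. Equation (7) says that $x(1\otimes h)x^*=h$ for every $\dagger$-coisometry $x:X\otimes A\to A$. Equivalently, $s_\#(x)=sx(1\otimes s^{-1})$ is a coisometry in $\mathcal C$.

Transporting $\dagger$ along $s_\#$, we may therefore assume that $A$ is a Q-system and that
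$$xx^\dagger=1\ \Longrightarrow\ xx^*=1\qquad\text{for }x\in\mathcal M_A(X\otimes A,A).\tag{8}$$
We must show that $\dagger=*$.

By (8), every $\dagger$-unitary $u\in\mathcal M_A(A,A)$ satisfies $u^*=u^{-1}=u^\dagger$. These unitaries span $\mathcal M_A(A,A)$, so $\dagger=*$ on this algebra.

Let $l\in D_{++}$ and $x=m(l^{1/2}\otimes1)$. This morphism has a right inverse in $\mathcal M_A$, so $xx^\dagger$ is invertible. Applying (8) to $(xx^\dagger)^{-1/2}x$ gives $xx^*=xx^\dagger$. Thus $d=m^\dagger-m^*$ satisfies
$$m(l\otimes1)d=0$$
for all $l\in D_{++}$, and by linearity for all $l\in D$.

Since $A$ is a Q-system, $d$ and $d^*$ are morphisms of $\mathcal M_A$. By (3), $d^*=m(l\otimes1)$ for some $l\in D$. Hence $d^*d=0$, so $m^\dagger=m^*$. By (3) again, $\dagger=*$ on all of $\mathcal M_A$. ∎

## 4. The centre of a separable multiplication

In Sections 4 and 5, fix a multiplication $m$ and a morphism $\Delta$ satisfying (1). No unit is assumed. Put
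$$K=(\|m\|\|\Delta\|)^2\ge1,\qquad L=K^{10}.$$
The *centre* is the algebra of bimodule endomorphisms of $A$:
$$Z=\{z\in D: zm=m(z\otimes1)=m(1\otimes z)\}.$$
It is a closed unital subalgebra of $D$. It is commutative, because $zwm=m(z\otimes w)=wzm$ and $m$ has a right inverse. Let $\Omega$ be its character space, and let $|z|_\infty=\max_{\chi\in\Omega}|\chi(z)|$ be the spectral radius.

Below, $U$ and $V$ denote either $A$ or $A^{\otimes3}$. They are bimodules through multiplication on the first and last tensor factors.

**Lemma 4.1.** *There are linear projections $E$ from $\mathcal C(U,V)$ onto the bimodule maps such that $\|E\|\le K$ and $E(bxb')=bE(x)b'$ for bimodule maps $b,b'$.*

*Moreover, for every bimodule map $b:U\to A$ and every $\delta>0$, there is a bimodule map $y:A\to U$ with*
$$\|y\|\le\frac K{2\delta},\qquad\|b-byb\|\le\frac{K\delta}2.\tag{9}$$

*Proof.* Let $\lambda_U:A\otimes U\to U$ be the left action, and let $\Delta_U:U\to A\otimes U$ apply $\Delta$ to the first factor. Both are bimodule maps. By (1),
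$$\lambda_U\Delta_U=1,\qquad\Delta_U\lambda_U=(1\otimes\lambda_U)(\Delta\otimes1_U).$$
For a left module map $b:U\to V$, the second identity gives $\Delta_Vb\lambda_U=(1\otimes b)\Delta_U\lambda_U$. Hence $\Delta_Vb=(1\otimes b)\Delta_U$.

It follows that $E_\ell(x)=\lambda_V(1\otimes x)\Delta_U$ is a projection onto the left module maps that commutes with composition by such maps on either side. It preserves right module maps and has norm at most $K^{1/2}$. Define $E_r$ symmetrically, and put $E=E_\ell E_r$.

For (9), let $x=b^*(bb^*+\delta^2)^{-1}$. Functional calculus gives $\|x\|\le1/(2\delta)$ and $\|b-bxb\|\le\delta/2$. Take $y=E(x)$. ∎

The map $E:D\to Z$ need not be positive. We compensate for this with complex analysis.

**Lemma 4.2.** *We have $\|z\|\le K^2|z|_\infty$ for $z\in Z$, and the Gelfand transform $Z\to C(\Omega)$ is bijective.*

*Proof.* Apply (9) to $b=z$. Since $zyz=z^2y$, for every $\delta>0$ we have
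$$\|z\|\le\frac{K\delta}2+\frac{K\|z^2\|}{2\delta}.$$
Hence $\|z\|\le K\|z^2\|^{1/2}$. Iterating gives $\|z\|\le K^2|z|_\infty$.

Thus the Gelfand transform is injective with closed range. By the Stone–Weierstrass theorem, it suffices to show that the range is closed under taking real parts.

Let $a\in Z$ and $n\ge1$, and put $z=e^{na}$ and $p=zz^*$. Both $z^{-1}p^{1/2}$ and $p^{-1/2}z$ are unitary. So for real $t$, the elements
$$z^{-1}E(p^{1/2+it})=E(z^{-1}p^{1/2+it}),\qquad E(p^{-1/2+it})z=E(p^{-1/2+it}z)$$
have norm at most $K$.

Fix $\chi\in\Omega$. The entire function
$$F(\zeta)=\chi(E(p^\zeta))\,|\chi(z)|^{-2\zeta}$$
is bounded on the strip $|\operatorname{Re}\zeta|\le\frac12$, and $|F|\le K$ on its boundary. Hence $|F|\le K$ on the strip. Cauchy's estimate gives $|F'(0)|\le2K$, that is,
$$\Big|\chi\Big(\frac{E(\log p)}{2n}\Big)-\operatorname{Re}\chi(a)\Big|\le\frac Kn.$$
This bound is uniform in $\chi$. Letting $n\to\infty$ shows that $\chi\mapsto\operatorname{Re}\chi(a)$ lies in the range. ∎

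From now on we identify $Z$ with $C(\Omega)$. For elements of $Z$, the words *real* and *strictly positive*, absolute values, square roots and inequalities all refer to functions on $\Omega$. The symbol $z^*$ still denotes the adjoint in $D$, which need not lie in $Z$.

**Lemma 4.3.** *Let $b:U\to A$ be a bimodule map such that $p=bb^*$ is invertible. There is a strictly positive $g\in Z$ such that, in $D$,*
$$L^{-1}gg^*\le p\le L\,gg^*.$$

*Proof.* For $\chi\in\Omega$, define
$$\alpha(\chi)=\sup\{|\chi(z)|:z\in Z,\ zz^*\le p\},\qquad\gamma(\chi)=\sup\{|\chi(w)|:w\in Z,\ wpw^*\le1\}.$$
Both functions are strictly positive and lower semicontinuous. For $z,w$ as in these suprema we have $\|wz\|\le1$, so $\alpha\gamma\le1$.

For real $t$, the element $z=E(p^{1/2+it})=b\,E(b^*p^{-1/2+it})$ satisfies $zz^*\le K^2p$. The element $w=E(p^{-1/2+it})$ satisfies $\|wb\|=\|E(p^{-1/2+it}b)\|\le K$. The function $\zeta\mapsto\chi(E(p^\zeta))$ equals $1$ at $0$, so the three lines theorem gives
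$$1\le K\alpha(\chi)\cdot K\gamma(\chi).$$

The Katětov–Tong theorem [To] states that, on a normal space, a continuous function can be inserted between an upper semicontinuous function and a lower semicontinuous function that dominates it. So there is $g\in C(\Omega)$ with
$$\frac\alpha K\le\frac1{K\gamma}\le g\le K\alpha.$$
Replacing $b$ by $g^{-1}b$ replaces $\alpha$ by $\alpha/g$. We may therefore assume $K^{-1}\le\alpha\le K$, and we must prove $K^{-10}\le p\le K^{10}$.

*Upper bound.* Take $y$ from (9) with $\delta=\|b\|/K$. Then $\|b-byb\|\le\|b\|/2$, so $\|by\|\ge\frac12$. Also $by\in Z$ and $(by)(by)^*\le\|y\|^2p$. By Lemma 4.2 and $\alpha\le K$,
$$\frac1{2K^2}\le|by|_\infty\le K\|y\|\le\frac{K^3}{2\|b\|}.$$
Thus $\|b\|\le K^5$.

*Lower bound.* Take $y$ from (9) with $\delta=K^{-4}$. If $z\in Z$ and $zz^*\le p$, then
$$\|(1-by)z\|\le\|(1-by)b\|\le\tfrac12K^{-3}.$$
Since $\alpha\ge K^{-1}$, we get $|1-by|_\infty\le\frac12K^{-2}$. Lemma 4.2 then gives $\|1-by\|\le\frac12$. So $y(by)^{-1}$ is a right inverse of $b$ of norm at most $2\|y\|\le K^5$. Now apply (5). ∎

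## 5. Proof of Theorem B

For $z\in Z$ and $x\in D$, write $z\cdot x=zxz^*$. The definition of $Z$ gives
$$(z\cdot x)\star y=z\cdot(x\star y)=x\star(z\cdot y),\qquad(zx)\star y=z(x\star y)=x\star(zy).$$
By (5),
$$\|\Delta\|^{-2}\le1\star1\le\|m\|^2,\tag{10}$$
so $D_{++}$ is closed under $\star$.

Define $T(x)=1\star x\star1$. For $l\in D_{++}$ we have $Tl=bb^*$, where $b=m(m\otimes1)(1\otimes l^{1/2}\otimes1)$ is a bimodule map $A^{\otimes3}\to A$. By Lemma 4.3, there is a strictly positive $g\in Z$ with
$$L^{-1}\,g\cdot1\le Tl\le L\,g\cdot1.\tag{11}$$
Here $g$ depends on $l$, but $L$ does not.

### 5.1 The centre becomes self-adjoint

For $q\in D_{++}$, define a homomorphism $\pi_q:C(\Omega)\to D$ by $\pi_q(z)=q^{-1/2}zq^{1/2}$. Let $\nu(q)$ be the square of its norm. Equivalently, $\nu(q)$ is the least $t$ such that $z\cdot q\le tq$ whenever $|z|_\infty\le1$. We have $1\le\nu(q)<\infty$, and $\nu(w\cdot q)=\nu(q)$ for invertible $w\in Z$.

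**Lemma 5.1.** *Let $q\in D_{++}$.*

*(a) $\nu(Tq)-1\le(1-K^{-4})(\nu(q)-1)$.*

*(b) Suppose $\nu(q)\le1+\varepsilon^2$ with $0<\varepsilon\le1$. Then $\|\pi_q(f)-\pi_q(f)^*\|\le3\varepsilon|f|_\infty$ for real $f\in Z$. If finitely many real $f_j\in Z$ and $c_j\in\mathbb R$ satisfy $\sum_jc_jf_j^2=0$, then*
$$\pm\sum_jc_j\,(f_j\cdot q)\le5\varepsilon\Big(\sum_j|c_j|\,|f_j|_\infty^2\Big)q.$$

*Proof.* (a) Let $t>\nu(q)$ and $|z|_\infty\le1$, and put $l=tq-z\cdot q\ge0$. Since $\|z^n\|\le K^2$, telescoping gives $q=\sum_{n\ge0}t^{-n-1}(z^n\cdot l)$. Moving $z^n$ across the convolution, we obtain
$$q\star1=\sum_{n\ge0}t^{-n-1}\,l\star(z^n\cdot1)\le\frac{K^4}{t-1}\,l\star1.$$
Since $l\star1=t(q\star1)-z\cdot(q\star1)$, this rearranges to
$$z\cdot(q\star1)\le\big(t-K^{-4}(t-1)\big)(q\star1).$$
Convolve on the left with $1$, and let $t\downarrow\nu(q)$.

(b) Let $f$ be real with $|f|_\infty\le1$, and put $x=\pi_q(f)$. For real $t$,
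$$1+it(x-x^*)\le(1+itx)^*(1+itx)\le(1+\varepsilon^2)(1+t^2).$$
Taking $t=\pm\varepsilon$ gives $\|x-x^*\|\le3\varepsilon$. As $\|x\|\le\sqrt2$,
$$\|q^{-1/2}(f\cdot q)q^{-1/2}-\pi_q(f^2)\|=\|xx^*-x^2\|\le5\varepsilon.$$
The last assertion follows by scaling and summing. ∎

### 5.2 Projective contraction

For $p,q\in D_{++}$, define
$$H(p,q)=\inf\{t\ge1: z\cdot q\le p\le t\,(z\cdot q)\text{ for some invertible }z\in Z\}.$$
Then $\log H$ is a pseudometric, unchanged when an invertible element of $Z$ acts on either argument. Monotonicity of convolution gives
$$H(p\star p',q\star q')\le H(p,q)H(p',q').\tag{12}$$
In particular, $T$ does not increase $H$.

**Lemma 5.2.** *For all $p,q\in D_{++}$, we have $\sum_n\big(H(T^np,T^nq)-1\big)<\infty$.*

*Proof.* Put $c=1/(4L^4)$. Suppose that $\delta,\varepsilon>0$ satisfy
$$H(p,q)<1+\delta,\qquad\nu(q)\le1+\varepsilon^2,\qquad\eta:=10\varepsilon(1+\delta)\le\tfrac14.$$
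We first prove that
$$H(Tp,Tq)\le\frac{1+(1-c)\delta+3\eta}{1-2\eta}.\tag{13}$$

Since $H(p,q)<1+\delta$ strictly, we may replace $q$ by some $z\cdot q$ so that
$$l_1=(p-q)/\delta,\qquad l_2=q-l_1$$
both lie in $D_{++}$. Put $R=Tq=Tl_1+Tl_2$. By Lemma 5.1(a), $\nu(R)\le1+\varepsilon^2\le2$.

Applying (11) to $l_1$, $l_2$ and $q$ gives strictly positive $u_1,u_2\in Z$ with
$$L^{-2}\,u_j\cdot R\le Tl_j\le L^2\,u_j\cdot R.$$
Let $u=(u_1^2+u_2^2)^{1/2}$ and $f_j=u_j/u$, so that $f_1^2+f_2^2=1$. We have $u_j\cdot R=u\cdot(f_j\cdot R)\le2\,u\cdot R$. Summing over $j$ gives $R\le4L^2\,u\cdot R$. Acting by $f_j$ yields $f_j\cdot R\le4L^2\,u_j\cdot R$, and therefore
$$Tl_j\ge c\,(f_j\cdot R).$$
Since $Tp=R+\delta Tl_1=(1+\delta)R-\delta Tl_2$, it follows that
$$R+c\delta\,(f_1\cdot R)\le Tp\le(1+\delta)R-c\delta\,(f_2\cdot R).$$

Let $w=(1+c\delta f_1^2)^{1/2}$ and $R'=w\cdot R$. Apply Lemma 5.1(b), with $R$ in place of $q$, to the two relations
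$$1+c\delta f_1^2-w^2=0,\qquad(1+c\delta)-c\delta f_2^2-w^2=0.$$
In each, $\sum_j|c_j||f_j|_\infty^2\le2(1+\delta)$. We obtain
$$R'-\eta R\le Tp\le R'+\big((1-c)\delta+\eta\big)R.$$
Since $w\ge1$, we have $R=w^{-1}\cdot R'\le(1+\varepsilon^2)R'$. Using $\varepsilon^2\delta\le\eta$, we conclude that
$$(1-2\eta)R'\le Tp\le\big(1+(1-c)\delta+3\eta\big)R'.$$
This proves (13).

Now let $p,q$ be arbitrary, and put $\delta_n=H(T^np,T^nq)-1$. This sequence is non-increasing. By Lemma 5.1(a), $\nu(T^nq)\le1+\varepsilon_n^2$ for a positive geometric sequence $\varepsilon_n\to0$. Apply (13) to $T^np$ and $T^nq$, and let $\delta\downarrow\delta_n$. For all large $n$ this gives
$$\delta_{n+1}\le(1-c)\delta_n+C\varepsilon_n,$$
with $C$ independent of $n$. Summing these inequalities shows that $\sum_n\delta_n<\infty$. ∎

### 5.3 Existence

Let $q_n=T^n(1)$. By Lemma 5.2, there are $t_n>H(q_{n+1},q_n)$ with $\prod_nt_n<\infty$. Recursively choose $h_n=z_n\cdot q_n$, with $z_n\in Z$ invertible, so that
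$$h_0=1,\qquad h_n\le h_{n+1}\le t_nh_n.$$
Then $h_n$ converges in norm to some $h\in D_{++}$. We have $h_n\le h\le\tau_nh_n$, where $\tau_n=\prod_{j\ge n}t_j\to1$. Consequently $H(q_n,h)\to1$. Also $\nu(h)\le\tau_n\nu(q_n)\to1$, so $\nu(h)=1$.

By Lemma 5.1(b), $\pi_h$ is an injective ∗-homomorphism. Since $fh=h^{1/2}\pi_h(f)h^{1/2}$, we have the following facts:

- The subspace $Zh$ is closed, and $z\cdot h=|z|^2h$ for all $z\in Z$.
- We have $fh\in D_+$ exactly when $f\ge0$, and $fh\in D_{++}$ exactly when $f$ is strictly positive.

If $H(p,h)=1$, then $p$ is a norm limit of elements $z\cdot h$. Hence
$$H(p,h)=1\ \Longrightarrow\ p=fh\text{ for a strictly positive }f\in Z.\tag{14}$$

We have $q_n\star q_n=T^{2n}(1\star1)$. By (12) and Lemma 5.2,
$$H(h\star h,h)\le H(h,q_n)^2\,H\big(T^{2n}(1\star1),T^{2n}(1)\big)\,H(q_{2n},h)\longrightarrow1.$$
So $h\star h=fh$ with $f$ strictly positive. Replace $h$ by $f^{-1}h=f^{-1/2}\cdot h$. We still have $\nu(h)=1$ and $H(q_n,h)\to1$, so (14) still holds. Now $h\star h=h$.

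Similarly, $1\star q_n=q_n\star1=T^n(1\star1)$ gives $H(1\star h,h)=H(h\star1,h)=1$. By (14), $1\star h=\Lambda h$ and $h\star1=\Lambda'h$ with $\Lambda,\Lambda'\in Z$ strictly positive. Computing $h\star1\star h$ in two ways gives $\Lambda=\Lambda'$. Thus
$$1\star h=h\star1=\Lambda h.\tag{15}$$
Put $s=h^{-1/2}$. By (4) and Lemma 2.1, the pair $(m^s,(m^s)^*)$ satisfies (1).

### 5.4 Uniqueness

First, every $k\in D_{++}$ with $k\star k=k$ satisfies
$$k\star D\star k\subseteq Zk.\tag{16}$$
Indeed, transporting along $k^{-1/2}$ reduces this to the case $k=1$. In that case $m^*$ is a bimodule map by Lemma 2.1. Hence so is $1\star x\star1=m(m\otimes1)(1\otimes x\otimes1)(m^*\otimes1)m^*$.

Now let $h'\in D_{++}$ satisfy $h'\star h'=h'$ and $1\star h'=h'\star1$. Under convolution, $h'$ commutes with every $z\cdot q_n$, and hence with $h$. Therefore
$$e=h\star h'=h\star h'\star h=h'\star h\star h'$$
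is a convolution idempotent in $D_{++}$. By (16), $e=fh$ for an invertible $f\in Z$. The equation $e\star e=e$ gives $f^2=f$, so $e=h$. Symmetrically, $e=h'$.

### 5.5 The bound

By (15), $h=T(\Lambda^{-2}h)$. So (11) gives a strictly positive $g\in Z$ with
$$L^{-1}\,g\cdot1\le h\le L\,g\cdot1.$$
Acting by $g^{-1}$ gives $L^{-1}\le g^{-2}h\le L$ in $D$. Convolving with $h$ instead gives $L^{-1}\le g^2\Lambda\le L$ in $C(\Omega)$. Together these imply
$$L^{-2}\le\Lambda h\le L^2.$$
Convolving (10) with $h$ gives $\|\Delta\|^{-2}\le\Lambda\le\|m\|^2$. Hence $\|h\|\le L^2\|\Delta\|^2$ and $\|h^{-1}\|\le L^2\|m\|^2$. Therefore
$$\|s\|\|s^{-1}\|\le L^2\|m\|\|\Delta\|=(\|m\|\|\Delta\|)^{41}.$$

For algebras, we have now proved (1)⇒(2) in Theorem B. The converse is immediate, and (2)⇔(3) follows from Theorem A. ∎

## 6. Consequences

### 6.1 Arbitrary algebra morphisms

Let $A$ and $B$ be Q-systems. The map $\theta\mapsto\hat\theta$ identifies algebra morphisms $A\to B$ with unital left actions $A\otimes B\to B$ that are right $B$-module maps. An invertible element $b$ of the C\*-algebra $\mathcal M_B(B,B)\cong\mathcal C(\mathbf 1,B)$ acts on these by *inner conjugation*, $\hat\theta\mapsto b\hat\theta(1\otimes b^{-1})$.

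The next proposition uses the standard unitarization of modules [BKLR, Ch. 3]. For isomorphisms of connected Q-systems, compare [CGGH, Thm. 3.9].

**Proposition 6.1.** *Every algebra morphism $\theta:A\to B$ of Q-systems is inner conjugate to an involutive one, which is unique up to conjugation by a unitary. If $B$ is connected, then $\theta$ itself is involutive.*

*Proof.* Put $\lambda=\hat\theta$ and $t=\lambda\lambda^*\in\mathcal M_B(B,B)$. By (5), $t$ is invertible. Moreover,
$$\lambda(1\otimes t)\lambda^*=\lambda(m_Am_A^*\otimes1)\lambda^*=t.$$
So $\lambda'=t^{-1/2}\lambda(1\otimes t^{1/2})$ is a coisometry. Lemma 2.1, precomposed with $\iota_A\otimes1$, gives $\lambda'^*=(1\otimes\lambda')(r_A\otimes1)$. This is (6), so the conjugated morphism is involutive.

Suppose $\lambda_1,\lambda_2$ both satisfy (6), and $b\lambda_1=\lambda_2(1\otimes b)$ with $b$ invertible. Then (6) gives $(1\otimes b)\lambda_1^*=\lambda_2^*b$, that is, $b^*\lambda_2=\lambda_1(1\otimes b^*)$. Hence $b^*b$ commutes with the action $\lambda_1$, and the unitary $b(b^*b)^{-1/2}$ conjugates $\lambda_1$ to $\lambda_2$.

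If $B$ is connected, inner conjugation is trivial. ∎

Combining this with Theorems A and B gives the following.

**Corollary 6.2.** *In any C\*-tensor category, these three categories are equivalent:*

- *compact connected C\*-algebra objects with ∗-homomorphisms;*
- *connected Q-systems with involutive morphisms;*
- *connected separable algebras with all algebra morphisms.*

### 6.2 The space of unitarizations

**Corollary 6.3.** *The element $h$ of Theorem B is preserved by unitary tensor functors and commutes with every unitary automorphism of $(A,m)$. The space $P=\{k\in D_{++}:k\star k=k\}$ is contractible in the norm topology.*

*Proof.* The first assertion follows from uniqueness.

Let $k\in D_{++}$. Applying Theorem B to $m^s$ with $s=k^{-1/2}$ gives a unique $h(k)\in P$ with $k\star h(k)=h(k)\star k$. For $k\in P$ we have $h(k)=k$.

Suppose $k_n\to k$ in $D_{++}$. Consider the C\*-tensor category with the same objects as $\mathcal C$ whose morphisms are norm-convergent sequences of morphisms. Transporting $(m,\Delta)$ along the $k_n^{-1/2}$ defines a separable multiplication in this category. Apply Theorem B there. By uniqueness at each term and at the limit, $h(k_n)\to h(k)$.

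Thus $P$ is a retract of the convex set $D_{++}$. ∎

### 6.3 Completions of C\*-2-categories

The Q-system completion [CHJP] of a C\*-2-category has Q-systems as objects. Its 1-morphisms are bimodules whose actions are coisometries satisfying the relations of Lemma 2.1 and their mirror images. Its 2-morphisms are bimodule maps. The algebraic completion [DR] uses all separable algebras and all bimodules. In both, 1-morphisms are composed by the relative tensor product.

**Corollary 6.4.** *For every C\*-2-category in whose hom-categories projections split, the forgetful 2-functor from the Q-system completion to the algebraic completion is a biequivalence.*

*Proof.* It is fully faithful on 2-morphisms by definition. It is essentially surjective on objects by Theorem B, applied to each endomorphism category.

Let $W$ be any bimodule over Q-systems $A$ and $B$, with actions $\lambda$ and $\rho$. Put $\beta=\lambda(1\otimes\rho)$ and $t=\beta\beta^*$. By unitality and (5), $t$ is invertible. Since $\lambda(1\otimes\beta)=\beta(m_A\otimes1\otimes1)$, we have $\lambda(1\otimes t)\lambda^*=t$. Likewise $\rho(t\otimes1)\rho^*=t$.

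Transporting along $t^{-1/2}$ therefore makes both actions coisometric. Lemma 2.1 and its mirror image give the remaining relations. So the 2-functor is essentially surjective on 1-morphisms. ∎

### 6.4 Ring extensions

A unital inclusion $N\subseteq M$ of complex algebras is *separable* if the multiplication $M\otimes_NM\to M$ splits as a map of $M$-bimodules. A conditional expectation $\mathbb E$ between unital C\*-algebras has *finite Watatani index* if there are finitely many $u_j$ with $x=\sum_ju_j\mathbb E(u_j^*x)$ for all $x$.

**Corollary 6.5.** *Let $N$ be a unital C\*-algebra, and let $M$ be a complex algebra containing $N$ as a unital subalgebra. Assume one of the following:*

*(i) $M$ has a right Hilbert $N$-module structure for which left multiplication by $N$ is a ∗-representation;*

*(ii) $N$ is a von Neumann algebra of type II₁, with arbitrary centre.*

*Then the following are equivalent:*

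*(a) $M$ is separable over $N$ and finitely generated projective as a right $N$-module;*

*(b) $M$ has a C\*-algebra structure extending that of $N$, with a conditional expectation onto $N$ of finite Watatani index.*

In case (ii), condition (a) involves no topology, involution or inner product on $M$.

*Proof.* The implication (b)⇒(a) is standard [Wa]. The $u_j$ give a dual basis, the index $\sum_ju_ju_j^*$ is central and invertible, and $(\sum_ju_ju_j^*)^{-1}\sum_ju_j\otimes u_j^*$ is a separability element. Now assume (a).

*Case (i).* The C\*-correspondences over $N$ that are finitely generated projective as right modules form a C\*-tensor category. In it, the interior tensor product equals the algebraic one, and all module maps are adjointable. So $M$ is a separable algebra in this category. By Theorem B, we may change the inner product so that $M$ is a Q-system.

The left multiplications $L_x$, $x\in M$, are exactly the right $M$-linear endomorphisms of $M$. They form a closed subalgebra of the C\*-algebra $\operatorname{End}(M_N)$. Write $L_x=mt_x$, where $t_x(y)=x\otimes y$. Both $m^*$ and $t_x^*:y\otimes y'\mapsto\langle x,y\rangle y'$ are right $M$-linear, so this subalgebra is closed under adjoints. Thus $M$ is a C\*-algebra containing $N$ as a C\*-subalgebra.

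The map $\varphi(x)=\langle1,x\rangle$ is an $N$-bimodule map with $\varphi(x^*y)=\langle x,y\rangle$. The element $d=\varphi(1)$ is positive and central in $N$. It is invertible, because
$$\|n\|=\|L_n\|\le\|t_n\|\le\|n^*dn\|^{1/2}\qquad(n\in N).$$
Hence $\mathbb E=d^{-1}\varphi$ is a conditional expectation. If $(v_j)$ is a finite Parseval frame of $M_N$, the elements $u_j=v_jd^{1/2}$ show that $\mathbb E$ has finite index.

*Case (ii).* We show that (i) holds. Identify $M_N$ with $pN^n$ for a projection $p\in M_n(N)$. The left action is then a unital homomorphism $\pi:N\to pM_n(N)p$.

We first check that $\pi$ is bounded, by a standard automatic continuity argument. Choose orthogonal projections $e_k\in N$, $k\ge1$, with centre-valued trace $2^{-k}$. The identity is a sum of $2^k$ projections equivalent to $e_k$. So it suffices that $\pi$ be bounded on one corner $e_kNe_k$. If it were unbounded on every corner, we could choose $a_k\in e_kNe_k$ with $\|a_k\|\le2^{-k}$ and $\|\pi(a_k)\|>k\|\pi(e_k)\|$. For $a=\sum_ka_k$, the identity $\pi(a_k)=\pi(a)\pi(e_k)$ would give $\|\pi(a)\|>k$ for all $k$, which is impossible.

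Vasilescu and Zsidó [VZ] proved that a uniformly bounded group of invertible elements of a finite von Neumann algebra is conjugate, within that algebra, to a group of unitaries. Apply this to the image under $\pi$ of the unitary group of $N$. Since unitaries span $N$, some conjugate $v\pi(\cdot)v^{-1}$ is a ∗-homomorphism. The inner product $\langle vx,vy\rangle$ satisfies (i). ∎

## References

[Bi] G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. 85 (1957), 219–227.

[BKLR] M. Bischoff, Y. Kawahigashi, R. Longo, K.-H. Rehren, *Tensor categories and endomorphisms of von Neumann algebras*, Springer, 2015; arXiv:1407.4793.

[CFHPS] Q. Chen, G. Ferrer, B. Hungar, D. Penneys, S. Sanford, *Manifestly unitary higher Hilbert spaces*, arXiv:2410.05120.

[CGGH] S. Carpi, T. Gaudio, L. Giorgetti, R. Hillier, *Haploid algebras in C\*-tensor categories and the Schellekens list*, Comm. Math. Phys. 402 (2023), 169–212; arXiv:2211.12790.

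[CHJP] Q. Chen, R. Hernández Palomares, C. Jones, D. Penneys, *Q-system completion for C\* 2-categories*, arXiv:2105.12010.

[DR] C. Douglas, D. Reutter, *Fusion 2-categories and a state-sum invariant for 4-manifolds*, arXiv:1812.11933.

[GJF] D. Gaiotto, T. Johnson-Freyd, *Condensations in higher categories*, arXiv:1905.09566.

[GYZ] L. Giorgetti, W. Yuan, X. Zhao, *Separable algebras in multitensor C\*-categories are unitarizable*, arXiv:2312.12019.

[JP1] C. Jones, D. Penneys, *Operator algebras in rigid C\*-tensor categories*, arXiv:1611.04620.

[JP2] C. Jones, D. Penneys, *Q-systems and compact W\*-algebra objects*, arXiv:1707.02155.

[LR] R. Longo, J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997), 103–159.

[NY] S. Neshveyev, M. Yamashita, *Categorically Morita equivalent compact quantum groups*, arXiv:1704.04729.

[Sh] E. Sherman, *Ostrik's theorem for operator algebras in a unitary tensor category*, arXiv:2611.13424.

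[To] H. Tong, *Some characterizations of normal and perfectly normal spaces*, Duke Math. J. 19 (1952), 289–292.

[Ve] D. Verdon, *A covariant Stinespring theorem*, arXiv:2108.09872.

[Vi] J. Vicary, *Categorical formulation of quantum algebras*, arXiv:0805.0432.

[VZ] F.-H. Vasilescu, L. Zsidó, *Uniformly bounded groups in finite W\*-algebras*, Acta Sci. Math. (Szeged) 36 (1974), 189–192.

[Wa] Y. Watatani, *Index for C\*-subalgebras*, Mem. Amer. Math. Soc. 83 (1990), no. 424.
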